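\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Mss}{\mathcal M^{\rm ss}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\inv}{inv}
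\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Lang}{Lang}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Degrees and the supersingular locus]{Degrees and the supersingular locus of unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic form of Deuring's mass formula for the $\GU(r,s)$-Shimura variety at an inert prime $p$, in every signature. We determine the Chern numbers of the Hodge bundle on each irreducible component of the supersingular locus, with an error of $O(1/p)$ times the degree of the component. After division by an explicit power of $p$, they converge to the Chern numbers of an explicit Schubert variety in the compact dual. This gives the leading term of the degree of the supersingular locus in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
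Fix a prime $p$ and an algebraic closure $k$ of $\mathbb F_p$. By the Eichler--Deuring mass formula, the supersingular elliptic curves over $k$ form a zero-cycle of degree
\[ \frac{p-1}{24} \]
on the moduli stack of elliptic curves. For a supersingular locus of positive dimension this formula suggests two problems. The first is to count the irreducible components. The second is to find their degrees, and more generally the Chern numbers of the Hodge bundle on them.

For the moduli space of principally polarized abelian varieties of dimension $g$, Li and Oort \cite{LO} expressed the number of components as a class number. Van der Geer and Harashita \cite{GH} determined the cycle class of the supersingular locus up to a scalar, and they give the scalar for $g\le4$. The cycle classes of Ekedahl--Oort strata are known for Shimura varieties of Hodge type by work of Wedhorn and Ziegler \cite{WZ}, but the supersingular locus is rarely a union of such strata.\\

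This paper treats the second problem for unitary Shimura varieties. Let $E$ be an imaginary quadratic field, and fix a unimodular Hermitian $O_E$-lattice of rank $n$ and signature $(r,s)$. Let $N\ge3$, and let $p\nmid 2N$ be inert in $E$. We write $\M$ for the associated moduli space over $k$ of principally polarized abelian varieties with $O_E$-action and level $N$ structure, as in \cite[Section 4.1]{TY}. Its supersingular locus $\Mss$, with the reduced structure, is projective of pure dimension $d=\lfloor rs/2\rfloor$. The Lie algebra of the universal abelian scheme splits as $\Lie_1\oplus\Lie_2$, with ranks $r$ and $s$. We put $\omega=\Lie_2^*$.

The first problem for $\M$ was solved by Terakado and Yu \cite{TY}, who used results of Xiao--Zhu \cite{XZ}, Nie \cite{Nie}, Zhou--Zhu \cite{ZZ} and He--Zhou--Zhu \cite{HZZ}. The components of $\Mss$ fall into $\binom{\lfloor r/2\rfloor+\lfloor s/2\rfloor}{\lfloor s/2\rfloor}$ types, and the number of components of each type is
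\begin{equation}\label{count}
\mathfrak m\quad\text{if $rs$ is even},\qquad \mathfrak m\cdot\frac{p^n-1}{p+1}\quad\text{if $rs$ is odd}.
\end{equation}
Here $\mathfrak m$ does not depend on $p$. It is an explicit product of Dirichlet $L$-values, local factors and the index of the level subgroup.

The components are Deligne--Lusztig varieties in signature $(1,n-1)$, by Vollaard--Wedhorn \cite{VW}, and in signature $(2,2)$, by Howard--Pappas \cite{HP}. In these cases degrees can be computed directly; see de Shalit--Goren \cite{DG} and Li \cite{Li}. In signature $(2,n-2)$ the components were described by Fox--Imai \cite{FI} and Fox--Howard--Imai \cite{FHI}, and they are already much more complicated.

We consider an arbitrary signature. We label the types by words $\ep\in\{0,1\}^n$, and attach to each of them a partition $\kappa(\ep)$ of $d$ and an integer $e(\ep)$ (Definition \ref{type}). Let $S_\kappa$ denote the Schur polynomial of a partition $\kappa$. We prove the following, with implied constants depending only on $n$.
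\begin{itemize}
\item[(i)] (Theorem \ref{main}) If $Z$ is a component of type $\ep$ and $\kappa$ is a partition of $d$, then
\[ \int_Z S_\kappa(\omega)=p^{e(\ep)}\big(\delta_{\kappa,\kappa(\ep)}+O(1/p)\big). \]
\item[(ii)] (Theorem \ref{total}) For an explicit positive integer $c(r,s)$ and an explicit exponent $e(r,s)$,
\[ \int_{\Mss}c_1(\omega)^d=\mathfrak m\cdot c(r,s)\cdot p^{e(r,s)}\big(1+O(1/p)\big). \]
\end{itemize}
For instance, the degree is asymptotic to $140\,\mathfrak m\,p^{34}$ in signature $(4,4)$, although the number of components is independent of $p$. The types are equally numerous, but all except $O(1/p)$ of the degree lies on one of them, or on two if $r=s\ge2$.

The Chern numbers of $Z$ define a homology class on the compact dual, which is a Grassmannian. Statement (i) says that $p^{-e(\ep)}$ times this class tends to the class of a Schubert variety. The error term cannot be improved in general (Example \ref{fermat}). The result falls short of an exact formula: we do not determine the terms of lower order in $p$.\\

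The paper is organized as follows. In Section \ref{s2} we describe $\Mss$ by lattices, and show that its Hodge bundles become nef after a twist of size $O(1/p)$. Positivity after a twist by the determinant has been used for Siegel varieties by Alexandre \cite{Al}.

In Section \ref{s3} we parametrize the components by orbits of a unipotent group. For $rs$ even this method is due to Xiao and Zhu \cite{XZ}. We then attach to each component a center and a radius in a Bruhat--Tits building. The radius governs the induction in Section \ref{s5}.

Lattices describe only the perfection of a component, which determines degrees only up to a power of $p$. In Section \ref{s4} we find this power.

In Section \ref{s5} we obtain each component from a component in another signature by an isogeny correspondence. Correspondences of this kind go back to Helm \cite{He}, Helm--Tian--Xiao \cite{HTX} and Xiao--Zhu \cite{XZ}. The component we want is one piece of the zero locus of a section of a vector bundle. The other pieces can have excess dimension, and their contributions can have either sign. We use the positivity from Section \ref{s2} to show that they are smaller by a factor $p$. No resolution of the components is needed.

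In Section \ref{s6} we state and prove the main theorems and give examples.

\section{The supersingular locus and Hermitian lattices}\label{s2}
\subsection{Uniformization}
\subsubsection{}
Let $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. Let $\cV$ be the Hermitian space of dimension $n$ over $\Q_{p^2}$ whose determinant has valuation congruent to $s$ modulo $2$. Put $J={\rm U}(\cV)(\Q_p)$. We extend the form to a pairing $\{\,,\}$ on $\cV_K=\cV\otimes_{\Q_{p^2}}K$, linear in the first variable and $\sigma$-linear in the second. For a $W$-lattice $L$ put $L^\vee=\{x\mid\{x,L\}\subset W\}$. Let $\cN=\cN_{r,s}$ be the closed subscheme of the Witt vector affine Grassmannian \cite{Zhu,BS} defined by
\[ L\subset L^\vee\subset p^{-1}L,\qquad \operatorname{rank}(L^\vee/L)=s. \]

If $M_1\oplus M_2$ is the covariant Dieudonn\'e module of a point of $\Mss$, then $M_1[1/p]$ with the pairing $\{x,y\}=\langle x,\mathsf Fy\rangle$ is isomorphic to $\cV_K$ (see \cite[Sections 4.2 and 4.4]{TY}). The lattice $L=M_1$ has dual $L^\vee=p^{-1}\mathsf FM_2$. In this way $\cN$ is the part of the basic affine Deligne--Lusztig variety on which the similitude factor is a unit. The map $p^{-1}\mathsf F$ induces an isomorphism
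\begin{equation}\label{lie}
\Lie_2^{(p)}\simeq L^\vee/L,
\end{equation}
where $(p)$ denotes the Frobenius pull-back.

We use the following known results. Part (1) follows from \cite{Ha,BS}. Parts (2) and (3) are the theorems of \cite{Nie,ZZ} and \cite{HZZ}, in the explicit form given in \cite[Sections 5.2, 5.3 and 6.3]{TY}. Part (4) combines the uniformization theorem of \cite{RZ} with the count in \cite[Section 6.3]{TY}.

\begin{thm}\label{known}
Put $\ell=\lfloor r/2\rfloor+\lfloor s/2\rfloor$.

{\rm (1)} Every irreducible component of $\cN$ is the perfection of a projective variety of dimension $d$.

{\rm (2)} The irreducible components form $\binom{\ell}{\lfloor s/2\rfloor}$ orbits under $J$.

{\rm (3)} The stabilizer of an irreducible component is a maximal compact subgroup of $J$.

{\rm (4)} The perfection of $\Mss$ is a finite disjoint union of quotients of $\cN$ by discrete groups acting freely. Each component of $\cN$ maps birationally onto its image. The number of components of $\Mss$ which come from a given $J$-orbit is \eqref{count}.
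\end{thm}

\subsection{Hodge bundles}
\subsubsection{}
On $\cN$ we have the vector bundles
\[ \cL=L/pL,\qquad \cE=(L^\vee/L)^*,\qquad \cF=L/pL^\vee \]
of ranks $n$, $s$ and $r$. By \eqref{lie}, $\cE=\omega^{(p)}$. The pairing identifies $L^\vee/pL^\vee$ with the dual of $\cL^{(p)}$. Hence there are exact sequences
\begin{equation}\label{seq}
0\to\cE^*\to\cL\to\cF\to0,\qquad 0\to\cE\to\cL^{(p)}\to\cF^*\to0.
\end{equation}

Chern classes are taken with rational coefficients. We write $S_\kappa(\cG)$ for the Schur polynomial in the Chern roots of $\cG$, so that $S_{(1^j)}=c_j$. Then $c_1^j=\sum_{|\kappa|=j}f^\kappa S_\kappa$, where $f^\kappa\ge1$ is the number of standard tableaux of shape $\kappa$. By \eqref{seq} we have $p^j{\rm ch}_j(\cL)=(-1)^j{\rm ch}_j(\cL)$, and therefore
\begin{equation}\label{rel}
c(\cE^*)\,c(\cF)=1,\qquad S_\kappa(\cE)=S_{\kappa^t}(\cF).
\end{equation}
We put $\lambda=c_1(\cE)=c_1(\cF)$.

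\subsubsection{}
By a \emph{perfect projective variety} $X$ we mean the perfection of an integral projective $k$-scheme $X_0$, and we call $X_0$ a \emph{model} of $X$. Any finite collection of vector bundles and sections on $X$ descends to some model, and nefness does not depend on the model. For a $\Q$-divisor class $H$ we write $\cG\langle H\rangle$ for the formal twist of $\cG$ by $H$. Quotients, extensions and tensor products of nef bundles are nef \cite{Ba}.

\begin{lemma}\label{nef}
Assume that $p\ge2n$. On every irreducible component of $\cN$, the class $\lambda$ and the twisted bundles $\cL\langle2\lambda/p\rangle$ and $\cL^*\langle2\lambda/p\rangle$ are nef.
\end{lemma}
\begin{proof}
We pull everything back to a smooth projective curve. For a bundle $\cG$ on it, let $\mu_-(\cG)$ be the infimum of $\deg(Q)/\deg(f)$, where $f$ runs through the finite covers of the curve and $Q$ through the quotient line bundles of $f^*\cG$. Put $\mu_+(\cG)=-\mu_-(\cG^*)$. Let $m$ be the minimum of $\mu_-$, and $M$ the maximum of $\mu_+$, over the non-zero bundles among $\cE$ and $\cF$.

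The second sequence in \eqref{seq} and its dual give
\[ \mu_-(\cL),\ \mu_-(\cL^*)\ \ge\ \min(m,-M)/p. \]
Since $\cF$ and $\cE$ are quotients of $\cL$ and $\cL^*$, we get $m\ge\min(m,-M)/p$. If $m<-M$, this gives $M\ge m\ge0$, a contradiction. Hence $m\ge-M$. It follows that $M\ge0$ and that $m$, $\mu_-(\cL)$ and $\mu_-(\cL^*)$ are at least $-M/p$. The bundle with $\mu_+=M$ then has degree
\[ \deg\lambda\ge M-(n-1)M/p\ge M/2, \]
and the lemma follows.
\end{proof}

\section{Irreducible components of affine Deligne--Lusztig varieties}\label{s3}
\subsection{Types}
\subsubsection{}
Call an index $j$ \emph{middle} if $\ell<j\le n-\ell$. There are $n_0=n-2\ell\le2$ middle indices. Put $j^*=j$ if $j$ is middle, and $i^*=n+1-i$ otherwise. We choose a basis $e_1,\dots,e_n$ of $\cV$ with $\{e_i,e_{i^*}\}=p^{h_i}$ and all other pairings zero. Here $h_i=0$ if $i$ is not middle, and the list of the middle $h_j$ is
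\[ \emptyset,\quad(0),\quad(1),\quad(0,1)\qquad\text{for}\qquad(r,s)\equiv(0,0),\ (1,0),\ (0,1),\ (1,1)\pmod 2. \]

\begin{defn}\label{type}
A \emph{type} is a word $\ep\in\{0,1\}^n$ with exactly $s$ letters $1$, such that $\ep_{i^*}=\ep_i$ for all $i$ and $\ep_j=h_j$ for middle $j$. The partition $\kappa(\ep)$ has one part for each letter $1$, equal to the number of letters $0$ to its right. We put
\[ e(\ep)=\sum_{\substack{1\le a<\ell\\ \ep_a\ne\ep_{a+1}}}a(n-a)+
\begin{cases}\ell(\ell+1)&\text{if $\ell>0$ and $\ep_\ell\ne\ep_j$ for some middle $j$;}\\0&\text{otherwise.}\end{cases} \]
\end{defn}

There are $\binom{\ell}{\lfloor s/2\rfloor}$ types, and they have distinct partitions. A \emph{root} is a pair $(i,j)$ with $i<j$, not both middle. The involution $(i,j)\mapsto(j^*,i^*)$ shows that there are $d$ roots with $(\ep_i,\ep_j)=(1,0)$ and $d$ roots with $(\ep_i,\ep_j)=(0,1)$. In particular $|\kappa(\ep)|=d$.

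We use the flag of $\cV_K$ given by the ordered basis, in which the middle vectors form a single block. The \emph{height} of a root $(i,j)$ is the distance between the blocks containing $i$ and $j$. A root of height one is \emph{simple}.

\subsubsection{}
Fix a type $\ep$. Put $b_\ell=1/2$ in the first case of Definition \ref{type}, and $b_\ell=0$ in the second. We define $b,v\in\R^n$ by
\[ b_i=b_{i+1}+\tfrac12|\ep_i-\ep_{i+1}|\quad(i<\ell),\qquad b_{i^*}=-b_i,\qquad v=b+\ep/2. \]
The numbers $v_i-v_j$ and $v_{j^*}-v_{i^*}$ are equal to $b_i-b_j\pm(\ep_i-\ep_j)/2$. Hence
\begin{equation}\label{dom}
v_i\ge v_j\ \text{ for every root},\qquad \min(v_i-v_j,\,v_{j^*}-v_{i^*})<1\ \text{ for every simple root}.
\end{equation}
We also have $\ep_i=v_i+v_{i^*}$ and $|v|^2=|b|^2+s/4$. In a given signature, the multiset of entries of $v$ determines $v$, and thus $\ep$.

The numbers $v_1,\dots,v_\ell$ are congruent modulo $\Z$ to a single $\eta\in\{0,1/2\}$. Put $y_i=\eta$ and $y_{i^*}=-\eta$ for $i\le\ell$, and $y_j=-h_j/2$ for middle $j$. Then $\nu=y+v$ lies in $\Z^n$. For $z\in\Z^n$ write $L(z)=\bigoplus p^{z_i}We_i$. The lattice $L_\ep=L(\nu)$ has dual $L(\nu-\ep)$, so it is a point of $\cN$.

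\subsection{Coordinates}
\subsubsection{}\label{coord}
Let $U$ be the unipotent radical of the stabilizer of the flag in ${\rm GL}(\cV_K)$. Define $\theta$ by $\{\theta(u)x,ux'\}=\{x,x'\}$. Then $(uL)^\vee=\theta(u)L^\vee$, and the fixed points of $\theta$ lie in $J$. We put $\Lang(u)=u^{-1}\theta(u)$.

Let $\Phi$ be the set of triples $\gamma=(i,j,m)$, where $(i,j)$ is a root, $m\in\Z$, and the \emph{level} $m-y_i+y_j$ is non-negative. The \emph{weight} of $\gamma$ is its level plus the height of $(i,j)$. The involution $\theta\gamma=(j^*,i^*,m+h_i-h_j)$ of $\Phi$ preserves level and weight. Let $\cU$ be the perfect pro-unipotent group of those $u\in U$ whose entries have Teichm\"uller expansions
\[ u_{ij}=\sum_{\gamma=(i,j,m)\in\Phi}[x_\gamma]\,p^m. \]
It is stable under $\theta$, and $\Lang:\cU\to\cU$ is a torsor under the profinite group $\cU^\theta$.

In a formula for a coordinate of weight $w$, the sign $\approx$ will mean equality up to a function of coordinates of weight less than $w$. Thus $x_\gamma(uu')\approx x_\gamma(u)+x_\gamma(u')$ and
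\begin{equation}\label{lang}
x_\gamma(\Lang(u))\approx-x_\gamma(u)-x_{\theta\gamma}(u)^p.
\end{equation}
For $\Sigma\subset\Phi$, let $\cU(\Sigma)$ be defined by $x_\gamma=0$ for $\gamma\notin\Sigma$. Suppose that $\cU(\Sigma)$ is a subgroup and that $\Sigma$ is a finite disjoint union of sets $\Sigma_i$. By induction on the weight, the multiplication map $\prod\cU(\Sigma_i)\to\cU(\Sigma)$ is an isomorphism which preserves each coordinate up to $\approx$. Consequently, if $\cU(\Sigma_1)$ and $\cU(\Sigma_2)$ are subgroups, then $\cU(\Sigma_1)\cU(\Sigma_2)$ is defined by equations $x_\gamma\approx0$, one for each $\gamma\notin\Sigma_1\cup\Sigma_2$.

From now on let $\Sigma=\{(i,j,m)\in\Phi\mid m\ge\nu_i-\nu_j\}$. By \eqref{dom}, $\cU(\Sigma)$ is the whole stabilizer of $L_\ep$ in $U(K)$. The stabilizer of $L_\ep^\vee$ is $\cU(\theta\Sigma)$. Put $I=\theta\Sigma\smallsetminus\Sigma$. Then
\begin{equation}\label{thetaI}
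\theta I=\{(i,j,\nu_i-\nu_j)\mid(i,j)\text{ a root},\ \ep_i=0,\ \ep_j=1\},\qquad|I|=d.
\end{equation}

\begin{lemma}\label{cell}
Let $M=L(z)$ satisfy $L_\ep\subset M\subset p^{-1}L_\ep$, and let $g\in\cU(k)$. Then $L_\ep\subset gM\subset p^{-1}L_\ep$ if and only if $g\in\cU(\Sigma)\cdot{\rm Stab}_{\cU}(M)$.
\end{lemma}
\begin{proof}
Suppose that the inclusions hold. Then $gM/L_\ep$ and $M/L_\ep$ are subspaces of $p^{-1}L_\ep/L_\ep$ with the same graded pieces for the induced flag. They are therefore conjugate under the unipotent radical of the stabilizer of that flag, which is the image of $\cU(\Sigma)$. The converse is clear.
\end{proof}

\subsubsection{}\label{open}
Put $X_\ep^\circ=\cN\cap\cU L_\ep$. Its points are written uniquely as $uL_\ep$ with $u\in\cU(\Phi\smallsetminus\Sigma)$, and by Lemma \ref{cell} the condition on $u$ is
\[ \Lang(u)\in\cU(\Sigma)\,\cU(\theta\Sigma). \]
By \eqref{lang}, this is a system of equations $x_\gamma+x_{\theta\gamma}^p\approx0$ for $\gamma\notin\Sigma\cup\theta\Sigma$. Hence $x_I=(x_\gamma)_{\gamma\in I}$ is a finite \'etale map from $X^\circ_\ep$ to the perfect affine space of dimension $d$. Since $\cU(\Sigma)\cU(\theta\Sigma)$ is connected, $\cU^\theta$ permutes the connected components of $X_\ep^\circ$ transitively.

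Let $X_\ep$ be the closure of the connected component which contains $L_\ep$. By Theorem \ref{known}(1), it is an irreducible component of $\cN$.

\subsection{Centers and radii}
\subsubsection{}
Let $\mathfrak B$ be the space of norms on $\cV_K$, that is, the extended building of ${\rm GL}(\cV_K)$. The notation $L(z)$ extends to $z\in\R^n$ and describes an apartment. The relative position $\inv(x,x')$ of two points is an element of $\R^n$ up to permutation, with $\inv(L(z),L(z'))=z'-z$. We compare relative positions in the dominance order. The following facts are standard.
\begin{itemize}
\item With the metric $\dist=|\inv|$, the space $\mathfrak B$ is complete and CAT(0). Hence a non-empty bounded subset lies in a unique closed ball of smallest radius \cite[II.2.7]{BH}.
\item We have $\inv(x,x'')\le\inv(x,x')+\inv(x',x'')$, where the vectors are arranged in decreasing order. For fixed $x$ and $v$, the condition $\inv(x,L)\le v$ is closed in $L$.
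\item Passing to the graded pieces of a flag does not increase distances.
\end{itemize}
The map $L\mapsto L^\vee$ extends to an isometry of $\mathfrak B$ which fixes the point $o_\ep=L(y)$.

The \emph{center} and the \emph{radius} of an irreducible component $X$ of $\cN$ are those of the smallest ball which contains $L$ and $L^\vee$ for all $L\in X(k)$.

\begin{prop}\label{center}
{\rm (1)} We have $\inv(o_\ep,L)\le v$ for all $L\in X_\ep(k)$. The center of $X_\ep$ is $o_\ep$, and its radius is $|v|$.

{\rm (2)} The stabilizer of $X_\ep$ in $J$ is the stabilizer of $o_\ep$. The scheme $X^\circ_\ep$ is open and dense in $X_\ep$.

{\rm (3)} Every irreducible component of $\cN$ is $J$-conjugate to $X_\ep$ for exactly one type $\ep$.
\end{prop}
\begin{proof}
(1) The group $\cU$ fixes $o_\ep$, so $\inv(o_\ep,L)=v$ on $X^\circ_\ep$. This proves the inequality, and shows that the ball of radius $|v|$ about $o_\ep$ contains all $L$ and $L^\vee$. It remains to show that the radius of $X_\ep$ is at least $|v|$.

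Let $\gamma\in\Phi$ have height one and level zero. By \eqref{dom}, one of $\gamma$ and $\theta\gamma$ lies in $\Sigma$, say $\gamma$. Consider the $\cU^\theta$-torsor $\Lang^{-1}(\cU(\{\gamma\}))$ over the affine line. Its push-out along the homomorphism $(x_\gamma,x_{\theta\gamma})$ is the connected cover $x^{p^2}-x=t$, or $x^p+x=-t$ if $\theta\gamma=\gamma$. Therefore its connected component through $1$ contains an element $u\in\cU^\theta$ with $x_\gamma(u)\ne0$ and $x_{\theta\gamma}(u)\ne0$. This component maps to $X_\ep^\circ$ and joins $L_\ep$ to $uL_\ep$. Hence $u$ stabilizes $X_\ep$ and fixes its center $z$.

For $i$ not middle, let $y_i+t_i$ be the coordinate of the norm which $z$ induces on the graded piece $Ke_i$. For each $u$ as above, $u-1$ induces maps between consecutive graded pieces which do not increase norms. If $(i,j)$ is a simple root with no middle index, it has a triple of level zero, and we get $t_i\le t_j$. If $n_0>0$ and $\ell>0$, then exactly one root $(\ell,j)$ with $j$ middle has a triple of level zero. For the corresponding $u$, the sum $\sum_{j\text{ middle}}u_{\ell j}u_{j\ell^*}$ has valuation exactly $y_\ell-y_{\ell^*}$, which gives $t_\ell\le t_{\ell^*}$. Thus $t_i\le t_{i^*}$ for all $i\le\ell$, and $\sum b_it_i\le0$.

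The lattices $L_\ep$ and $L_\ep^\vee$ have coordinates $y+b\pm\ep/2$. We pass to graded pieces and use the triangle inequality on the middle block. This gives
\begin{align*}
\dist(z,L_\ep)^2+\dist(z,L_\ep^\vee)^2&\ge\sum_{i\text{ not middle}}\Big(2(b_i-t_i)^2+\frac{\ep_i}2\Big)+\sum_{j\text{ middle}}\frac{\ep_j}2\\
&\ge2|b|^2+\frac s2=2|v|^2,
\end{align*}
as required.

(2) The stabilizer of $X_\ep$ is contained in that of its center, which is compact. The two are equal by Theorem \ref{known}(3). In particular $\cU^\theta$ stabilizes $X_\ep$, so $X^\circ_\ep$ is connected.

(3) Suppose that $gX_\ep=X_{\ep'}$ with $g\in J$. Then $go_\ep=o_{\ep'}$, and (1) gives $v\le v'\le v$. Hence $\ep=\ep'$. The number of types is the number of orbits, by Theorem \ref{known}(2).
\end{proof}

A component of $\cN$ or of $\Mss$ has \emph{type $\ep$} if it comes from the orbit of $X_\ep$.

\section{Degrees on perfect varieties}\label{s4}
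\subsection{Normalization by a transcendence basis}
\subsubsection{}\label{index}
Let $x$ and $x'$ be finite transcendence bases of an algebraically closed field over a subfield $F$. We put
\[ \iota_F(x,x')=\frac{[F(x,x'):F(x')]_{\rm insep}}{[F(x,x'):F(x)]_{\rm insep}}\in p^{\Z},\qquad\iota=\iota_k. \]
Computing in a common finite extension gives $\iota_F(x,x'')=\iota_F(x,x')\,\iota_F(x',x'')$. The index does not change when $F$ is replaced by an algebraic extension, or when further independent variables are adjoined to $F$. Hence, if $F(z)$ and $F(z')$ have the same algebraic closure $F'$, then
\begin{equation}\label{tri}
\iota_F\big((z,x),(z',x')\big)=\iota_F(z,z')\,\iota_{F'}(x,x').
\end{equation}
So indices between systems of the coordinates of Section \ref{coord} can be computed one weight at a time, treating $\approx$ as equality.

Let $X$ be a perfect projective variety, and let $x$ be a transcendence basis of the algebraic closure of its function field. For a polynomial $\alpha$ in Chern classes of bundles on $X$ we define
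\[ \int_{X,x}\alpha=\iota(x,x_0)\int_{X_0}\alpha. \]
Here $X_0$ is a model on which the bundles are defined, and $x_0$ is a separating transcendence basis of $k(X_0)$. By the projection formula, the result does not depend on $X_0$. We write $\int_\ep$ for $\int_{X_\ep,x_I}$.

\subsubsection{}\label{dual}
We will use a symmetry between $r$ and $s$. Give the dual space of $\cV$ the form whose Gram matrix is $p$ times the inverse of the Gram matrix of $\cV$. The linear dual $L^*$ of a lattice satisfies $(L^*)^\vee=p^{-1}(L^\vee)^*$. Hence $L\mapsto L^*$ is an isomorphism $\cN_{r,s}\simeq\cN_{s,r}$ which interchanges $\cE$ and $\cF$.

Put $\ep^\dagger_i=1-\ep_{n+1-i}$. Take the dual basis in reverse order, with its non-middle vectors rescaled by suitable powers of $p$. Then $L_\ep$ goes to $L_{\ep^\dagger}$ and $X_\ep$ goes to $X_{\ep^\dagger}$. The inverse transpose matches the coordinates $x_I$ on the two sides, up to sign and $\approx$. By \eqref{rel} we obtain
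\[ \int_\ep S_\kappa(\cE)=\int_{\ep^\dagger}S_{\kappa^t}(\cE). \]
Moreover $\kappa(\ep^\dagger)=\kappa(\ep)^t$, and $\ep$ and $\ep^\dagger$ have the same $e$ and the same $b$.

\subsection{Comparison with the Shimura variety}
\begin{prop}\label{compare}
Let $Z$ be an irreducible component of $\Mss$ of type $\ep$, with its reduced structure. For every partition $\kappa$ of $d$,
\[ \int_ZS_\kappa(\omega)=\int_\ep S_\kappa(\cE). \]
\end{prop}
\begin{proof}
Let $T=(T_\gamma)_{\gamma\in\theta I}$ be the coordinates on $\cU(\theta I)$, and let $\widetilde A$ be a connected component of $\Lang^{-1}(\cU(\theta I))$. The map $u\mapsto uL_\ep$ sends $\widetilde A$ to $X^\circ_\ep$. By \eqref{lang}, for $\gamma\in I$ we have on $\widetilde A$
\[ x_\gamma\approx-x_{\theta\gamma}^p,\qquad T_{\theta\gamma}\approx x_{\theta\gamma}^{p^2}-x_{\theta\gamma}. \]
The coordinates indexed outside $I\cup\theta I$ are algebraic over those of smaller weight. Hence $\widetilde A\to X_\ep$ is dominant, and $\iota(T,x_I)=p^d$ by \eqref{tri}. Since $\cE=\omega^{(p)}$, we get
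\[ \int_\ep S_\kappa(\cE)=p^d\int_\ep S_\kappa(\omega)=\int_{X_\ep,T}S_\kappa(\omega). \]

The map $\widetilde A\to X_\ep$ factors through the perfection of a connected finite \'etale cover $A$ of ${\rm Spec}\,k[T]$. It suffices to show that $k(A)$ is a separable extension of $k(Z)$.

Take a general closed point $u_0$ of $A$. Its image $z\in Z$ is a smooth point of $\Mss$, near which $X_\ep$ is identified with the perfection of $Z$. Let $R=k[[T-T(u_0)]]$ be the completed local ring of $A$ at $u_0$, and lift ${\rm Spec}\,R^{\rm pfn}\to A^{\rm pfn}$ to a point $u$ of $\widetilde A$.

Let $(L_\ep\oplus M_2,\mathsf F)$ be the Dieudonn\'e module of the point $L_\ep$. We extend automorphisms of the first summand of the isocrystal to symplectic automorphisms. Then $u^{-1}\mathsf Fu=\Lang(u)\mathsf F$. In the basis $p^{\nu_i}e_i$ of $L_\ep$, the Hodge filtration is spanned by the vectors with $\ep_i=1$, and by \eqref{thetaI}
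\[ \Lang(u)=1+\sum[T_{ij}]E_{ij}, \]
where the sum is over the roots with $\ep_i=0$ and $\ep_j=1$. Thus $\Lang(u)\mathsf F$ is the Frobenius of a display over $R$ with $O_E$-action and polarization. This display has the standard form of a deformation \cite[Section 2.2]{Zi}, and its Kodaira--Spencer map is given by the matrix $(dT_{ij})$.

By the Serre--Tate theorem we obtain a morphism ${\rm Spec}\,R\to\M$ through $z$ which is injective on the tangent space. Over $R^{\rm pfn}$ the element $u$ makes the isocrystal constant, so the morphism factors through $\Mss$. As $\dim R=d$, it induces an isomorphism $\widehat{\mathcal O}_{Z,z}\simeq R$.

The perfection of this morphism is a second map from ${\rm Spec}\,R^{\rm pfn}$ to $X_\ep$. It agrees with $uL_\ep$, because two trivializations of a constant basic isocrystal over a connected base coincide if they coincide at one point. Therefore, inside $R^{\rm pfn}$,
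\[ \mathcal O_{Z,z}\subset R\cap\mathcal O_{A,u_0}^{\rm pfn}=\mathcal O_{A,u_0}, \]
where the equality holds because $\mathcal O_{A,u_0}$ is excellent. This inclusion is an isomorphism on completions. It is thus \'etale, and the proof is complete.
\end{proof}

\section{Changing the signature}\label{s5}
\subsection{Zero loci of almost nef bundles}
We use the theorem of Fulton and Lazarsfeld (\cite{FL}, \cite[Example 12.1.7]{Fu}) in the following form. On a projective variety over $k$, a Schur polynomial of a nef twisted bundle has non-negative intersection with any product of nef divisor classes. This form follows from the case of ample bundles by passing to finite covers and taking limits.

\begin{lemma}\label{pos}
Let $Y$ be an integral projective scheme of dimension $m$ over $k$, with a nef $\Q$-divisor class $H$. Let $\cG$ be a vector bundle of rank $g$ such that $\cG\langle H/p\rangle$ and $H-c_1(\cG)$ are nef. There is a constant $C$, depending only on $m$ and $g$, with the following properties.

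{\rm (1)} If $P$ and $H-P$ are nef divisor classes and $|\kappa|\le m$, then
\[ \int_YS_\kappa(\cG)P^{m-|\kappa|}\ge-\frac Cp\int_YH^m. \]

{\rm (2)} Let $Y'$ be the zero scheme of a non-zero section of $\cG$, where $g\le m$. There are finitely many irreducible closed subsets $Y_i\subset Y'$ and classes $\alpha_i\in{\rm CH}_{m-g}(Y_i)$ with $c_g(\cG)\cap[Y]=\sum\alpha_i$, such that
\[ \sum_i\min\Big(0,\int_{\alpha_i}P^{m-g}\Big)\ge-\frac Cp\int_YH^m \]
whenever $P$ and $H-P$ are nef on $Y'$. If $Y_0$ is an irreducible component of $Y'$ of codimension $g$, then the $\alpha_i$ with $Y_i=Y_0$ add up to $[Y_0]$ times the Samuel multiplicity of $Y$ along $Y'$ at $Y_0$.
\end{lemma}
\begin{proof}
(1) Put $\cG'=\cG\langle H/p\rangle$. The numbers $\int S_\mu(\cG')H^jP^{m-|\mu|-j}$ are non-negative. Since $\sum_{|\mu|=i}f^\mu S_\mu=c_1^i$, they are at most $(g+1)^m\int H^m$. Now expand $S_\kappa(\cG)$ as $S_\kappa(\cG')$ plus a linear combination, with bounded coefficients, of terms $S_\mu(\cG')(H/p)^j$ with $j\ge1$.

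(2) Blow up $Y'$, and let $\Delta=\sum m_i\Delta_i$ be the exceptional divisor. The section makes $\mathcal O(\Delta)$ a subbundle of $\cG$; let $Q$ be the quotient. Let $Y_i$ be the image of $\Delta_i$, and let $\alpha_i$ be the push-forward of $m_ic_{g-1}(Q)\cap[\Delta_i]$. These classes add up to $c_g(\cG)\cap[Y]$, and the last assertion follows from the definition of the multiplicity \cite[Section 4.3]{Fu}.

Since $\bigwedge^{g-1}\cG'$ is nef, so is $\cG^*\langle gH\rangle$, and so is its quotient $gH-\Delta$. Put $H'=(g+1)H-\Delta$. Then $Q\langle H'/p\rangle$, $H'-c_1(Q)$ and $H'-P$ are nef on each $\Delta_i$. By (1), the sum to be estimated is at least $-(C'/p)\,\Delta\cdot H'^{m-1}$ for a constant $C'$. Finally,
\[ \Delta\cdot H'^{m-1}\le\sum_{j=0}^{m-1}\Delta\cdot H'^j\big((g+1)H\big)^{m-1-j}=(g+1)^mH^m-H'^m\le(g+1)^mH^m.\qedhere \]
\end{proof}

\subsection{An isogeny correspondence}
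\subsubsection{}\label{step}
Let $1\le a\le\ell$, where $a=\ell$ is allowed only if $n_0=1$. Let $\ep$ be a type of signature $(r,s)$ with $\ep_1=\dots=\ep_{a+1}=0$. Let $\ep'$ be obtained from $\ep$ by changing the first $a$ and the last $a$ letters to $1$. It is a type of signature $(r-2a,s+2a)$ for the same space $\cV$. We mark the objects attached to $\ep'$ with a prime. Then
\[ v'=v+(1^a,0^{n-a}),\quad o_{\ep'}=o_\ep,\quad|b'|>|b|,\quad e(\ep')=e(\ep)+a(n-a). \]
The group $\cU$ is the same for $\ep$ and $\ep'$. We have $\Sigma'\subset\Sigma$, and the difference is
\[ D=\{(i,j,\nu_i-\nu_j)\mid i\le a<j\},\qquad|D|=a(n-a). \]

Let $\pr:Y\to X_\ep$ be the perfect Grassmann bundle of subbundles of $\cF$ of rank $a$. Its points are the pairs $(L,M)$ with $L\in X_\ep$ and $L^\vee\subset M\subset p^{-1}L$, where $M/L^\vee$ has rank $a$. Define $L'$ by $L'^\vee=M$, so that $pL\subset L'\subset L$. We have the bundles
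\[ \cA=L/L',\qquad\cB=M/L^\vee,\qquad\cC=M/L \]
of ranks $a$, $a$ and $s+a$, with $\cA^{(p)}\simeq\cB^*$.

Multiplication by $p$ is a section of the bundle $\cG=\cC^*\otimes\cA$, which has rank $g=a(s+a)$. Its zero locus $Y'$ is given by $pM\subset L'$. Hence there is a morphism
\[ \pi:Y'\to\cN'=\cN_{r-2a,s+2a},\qquad(L,M)\mapsto L'. \]
We have $\dim Y-g=d+a(r-a)-a(s+a)=d'$, and $\pi^*\cE'$ is an extension of $\cA^*$ by $\cC^*$.

We normalize $\int_Y$ by the transcendence basis which consists of $x_I$ and affine coordinates on the generic fiber of $\pr$. Then $\int_Y=\int_\ep\circ\pr_*$.

\begin{prop}\label{corr}
{\rm (1)} There is exactly one irreducible closed subset $Y_0$ of $Y'$ with $\pi(Y_0)=X_{\ep'}$. It is an irreducible component of $Y'$ of dimension $d'$.

{\rm (2)} Every irreducible component of $\cN'$ other than $X_{\ep'}$ which lies in $\pi(Y')$ has radius less than $|v'|$.

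{\rm (3)} For $|\kappa|=d'$, the component $Y_0$, counted with its multiplicity, contributes
\[ p^{-a(n-a)}\int_{\ep'}S_\kappa(\cE')\qquad\text{to}\qquad\int_Yc_g(\cG)\,S_\kappa(\cC^*\oplus\cA^*). \]
\end{prop}
\begin{proof}
(1) Let $Y^\circ\subset Y$ be the set where $(L,L')=(uL_\ep,uL_{\ep'})$ for some $u\in\cU$. It is open: the conditions are that $L\in X_\ep^\circ$ and that $L'/pL$ is complementary to the member of dimension $a$ of the induced flag. By Lemma \ref{cell}, $u$ gives a point of $Y^\circ$ if and only if
\begin{equation}\label{Yo}
\Lang(u)\in\cU(\Sigma)\,\cU(\theta\Sigma').
\end{equation}
Since $\Sigma'\subset\Sigma$, the map $\pi$ is an isomorphism from $Y'\cap Y^\circ$ onto $X^\circ_{\ep'}$. It suffices to show that $\pi^{-1}(X^\circ_{\ep'})\subset Y^\circ$.

Let $(L,M)\in Y'(k)$ with $L'=uL_{\ep'}$. The lattice $u^{-1}L$ gives a subspace of dimension $a$ in $p^{-1}L_{\ep'}/L_{\ep'}$. The common stabilizer of $o_\ep$ and $L_{\ep'}$ in ${\rm GL}(\cV_K)$ acts on this space through the parabolic subgroup defined by $v'$. It moves our subspace to a coordinate subspace, indexed by a set $B$. Then
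\[ |v|^2\ge\dist(o_\ep,L)^2=|v'|^2+a-2\sum_{i\in B}v'_i. \]
We have $v'_a>v'_j$ for $j>a$. So the right side is at least $|v|^2$, with equality only for $B=\{1,\dots,a\}$. This coordinate subspace is stable under the parabolic subgroup. Hence $L=uL_\ep$.

(2) On $Y'$ we have $\inv(o_\ep,L')\le v+(1^a,0^{n-a})=v'$. So a component $X\subset\pi(Y')$ has radius at most $|v'|$. Suppose that equality holds. Then $X$ has center $o_\ep$. Write $X=jX_{\ep''}$ with $j\in J$. The point $jL_{\ep''}$ shows that $v''\le v'$. Since $|v''|=|v'|$, we get $v''=v'$ and $\ep''=\ep'$. Thus $j$ fixes $o_{\ep'}$, and $X=X_{\ep'}$ by Proposition \ref{center}(2).

(3) A point of $Y^\circ$ has a unique representative $u=u_1u_2$ with $u_1\in\cU(\Phi\smallsetminus\Sigma)$ and $u_2\in\cU(D)$. Let $x_\gamma$, for $\gamma\notin\Sigma'$, be the coordinates of $u_1$ and $u_2$. Condition \eqref{Yo} reads
\[ x_\gamma+x_{\theta\gamma}^p\approx0\qquad(\gamma\notin\Sigma\cup\theta\Sigma'). \]
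We compare two transcendence bases on $Y^\circ$.

Trivialize $L^\vee$ by $\theta(u_1)$. Since $(u_2-1)^2=0$, the subspace $\cB$ of $p^{-1}L^\vee/L^\vee$ is spanned by the vectors $\bar e_{i^*}-\sum_{j>a}x_{ij}^p\bar e_{j^*}$ with $i\le a$. Here the $x_{ij}$ are the coordinates indexed by $D$, and the $\bar e_j$ form the induced basis. The subspace $p^{-1}L/L^\vee\simeq\cF$ has the same graded pieces as the span of the $\bar e_j$ with $\ep_j=0$, and so it projects isomorphically onto that span. Hence the $x_{ij}^p$ with $\ep_j=0$, that is, the $x_\gamma^p$ with $\gamma\in D\cap\theta\Sigma$, are affine coordinates on the fibers of $\pr$. Together with $x_I$ they form the basis $\xi$ which normalizes $\int_Y$.

Next write $\Lang(u)=k_1k_2k_3$ with $k_1\in\cU(\Sigma'\smallsetminus\theta\Sigma')$, $k_2\in\cU(D\smallsetminus\theta\Sigma')$ and $k_3\in\cU(\theta\Sigma')$. Then $(L',L,M)=uk_1(L_{\ep'},L_\ep,k_2L_{\ep'}^\vee)$. The set $D\smallsetminus\theta\Sigma'$ consists of the $g$ triples in $D$ with $\ep'_j=1$. In the trivialization by $uk_1$, the section of $\cG$ has the entries
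\[ q_\gamma=x_\gamma(k_2)\approx-x_\gamma-x_{\theta\gamma}^p\qquad(\gamma\in D\smallsetminus\theta\Sigma'). \]
Let $\xi'$ consist of $x_{I'}$ and the $q_\gamma$.

The following table lists all orbits $\{\gamma,\theta\gamma\}$ which contribute to $\xi$ or $\xi'$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
\gamma&\theta\gamma&\text{in }\xi&\text{in }\xi'\\ \hline
\notin\Sigma&\in\Sigma'&x_\gamma&x_\gamma\\ \hline
\in D&\in\Sigma'&x_\gamma^p&x_\gamma\\ \hline
\in D&\in D&x_\gamma^p,\ x_{\theta\gamma}^p&q_\gamma,\ q_{\theta\gamma}\\ \hline
\in D&\notin\Sigma&x_{\theta\gamma}\approx-x_\gamma^p&q_\gamma\approx x_\gamma^{p^2}-x_\gamma\\ \hline
\end{array}
\]
It shows that $\xi'$ is an \'etale map from $Y^\circ$ to a perfect affine space. It also shows, by \eqref{tri}, that each element of $D$ contributes a factor $p$ to $\iota(\xi',\xi)$. Thus $\int_Y=p^{-a(n-a)}\int_{Y,\xi'}$.

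On the model of $Y^\circ$ which is \'etale over ${\rm Spec}\,k[\xi']$, the equations $q_\gamma=0$ define a reduced scheme, \'etale over ${\rm Spec}\,k[x_{I'}]$. Passing to a finer model multiplies the fundamental class and the contribution of $Y_0$ by the same degree \cite[Example 4.3.6]{Fu}. The coordinates $x_{I'}$ used here agree up to $\approx$ with those of Section \ref{open} for $\ep'$. Hence, in the normalization $\xi'$, the contribution of $Y_0$ is $\int_{\ep'}S_\kappa(\cE')$.
\end{proof}

\begin{lemma}\label{gysin}
Let $\kappa$ be a partition of $d'$. If $\kappa$ has at most $s+a$ non-zero parts and $\kappa_1=\dots=\kappa_a=r-2a$, then
\[ \pr_*\big(c_{s+a}(\cC^*)^aS_\kappa(\cC^*)\big)=S_\mu(\cE),\qquad\mu=(\kappa_{a+1}+a,\dots,\kappa_{a+s}+a). \]
Otherwise the left side is zero. The case $\mu=\kappa(\ep)$ occurs exactly for $\kappa=\kappa(\ep')$.
\end{lemma}
\begin{proof}
The left side is a universal polynomial in the Chern classes of $\cE$ and $\cF$. By \eqref{rel} we may compute it on the Grassmannian of $s$-planes in an $n$-dimensional space, with $\cE^*$ and $\cF$ the tautological subbundle and quotient. Then $Y$ becomes the variety of flags $\cE^*\subset\cC$.

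The class to be pushed forward is zero if $\kappa$ has more than $s+a$ non-zero parts or if $\kappa_1>r-2a$. Otherwise it is the class of the Schubert condition
\[ \dim(\cC\cap F_{r-2a+j-\kappa_j})\ge j\qquad(1\le j\le s+a) \]
for a complete flag $F_\bullet$. The image of this locus is the Schubert variety of class $S_\mu(\cE)$. The two have the same dimension exactly when $\kappa_1=\dots=\kappa_a=r-2a$. In that case $\cC=\cE^*\oplus F_a$ generically, so the map is birational. The last assertion follows from the definition of $\kappa(\ep)$.
\end{proof}

\subsection{Chern numbers}
\begin{prop}\label{local}
For every signature, every type $\ep$ and every partition $\kappa$ of $d$,
\[ \int_\ep S_\kappa(\cE)=p^{e(\ep)}\big(\delta_{\kappa,\kappa(\ep)}+O(1/p)\big), \]
where the implied constant depends only on $n$.
\end{prop}
\begin{proof}
For given $n$ and $p$ only finitely many numbers are involved, so we may assume that $p$ is large. We use induction on $n$, and for fixed $n$ on $|b|$, treating all signatures at once. If the word $\ep$ is constant, then $X_\ep$ is a point and there is nothing to prove.

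Suppose that $n_0=2$ and $\ep_1=\dots=\ep_\ell$. By Section \ref{dual} we may assume that these letters are $0$. Deleting $e_{\ell+1}$ gives the type $\ep^-=(0^\ell,1,0^\ell)$ in rank $n-1$. The map $L\mapsto L\oplus We_{\ell+1}$ embeds $X_{\ep^-}$ in $X_\ep$, and both have dimension $\ell$. It preserves $\cE$ and the coordinates $x_I$. The two types have the same $\kappa$ and the same $e$, so the assertion follows by induction.

In all remaining cases, Section \ref{dual} allows us to assume that the type begins with $1$. It is then of the form $\ep'$ in Section \ref{step}, and we use the notation of that section. The assertion holds for $\ep$, since $|b|<|b'|$. It also holds for every component of $\cN'$ of radius less than $|v'|$, since $|v|^2-|b|^2$ depends only on the signature. Put $q=p^{e(\ep')}$ and
\[ A_\kappa=p^{a(n-a)}\int_Yc_g(\cG)\,S_\kappa(\cC^*\oplus\cA^*),\qquad B_\kappa=\int_{\ep'}S_\kappa(\cE'). \]

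\emph{Step 1: the whole zero locus.} Pushing forward to $X_\ep$ and using the assertion for $\ep$, we see that every monomial in the Chern classes of $\cE$ and $\cB$ has integral $O(p^{e(\ep)})$ over $Y$. We have $c_j(\cA)=p^{-j}c_j(\cB^*)$. So replacing $\cA$ by a trivial bundle changes $A_\kappa$ by $O(q/p)$. Lemma \ref{gysin} now gives
\begin{equation}\label{A}
A_\kappa=q\big(\delta_{\kappa,\kappa(\ep')}+O(1/p)\big).
\end{equation}

\emph{Step 2: decomposition.} The bundles $\cA$ and $\cC^*$ are quotients of $\cL$ and $\cL^*$. By Lemma \ref{nef}, the twisted bundle $\cG\langle4\lambda/p\rangle$ and the classes $\lambda$ and $\beta=c_1(\cB^*)+2a\lambda$ are nef on $Y$. The classes $c_1(\cG)$ and $P=c_1(\cC^*\oplus\cA^*)$ are linear combinations of $\lambda$ and $\beta$ with bounded coefficients. On $Y'$ the class $P$ equals $\pi^*\lambda'$, and hence is nef.

Thus Lemma \ref{pos}(2) applies to a model of $Y$, with $H=C_0(\lambda+\beta)$ for a constant $C_0$ depending only on $n$. By Step 1, $\int_YH^{\dim Y}=O(p^{e(\ep)})$. Each $\pi(Y_i)$ is irreducible, so $\pi_*\alpha_i$ is either zero or a multiple of a single component of $\cN'$. By Proposition \ref{corr} and the induction hypothesis,
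\begin{equation}\label{dec}
A_\kappa=B_\kappa+\sum_im_i\big(\delta_{\kappa,\kappa_i}+O(1/p)\big).
\end{equation}
Here the sum is over those $i$ for which $\pi(Y_i)$ is a component other than $X_{\ep'}$. The rational numbers $m_i$ do not depend on $\kappa$, and the partitions $\kappa_i$ differ from $\kappa(\ep')$.

Multiply \eqref{dec} by $f^\kappa$ and sum over $\kappa$. The $i$-th term becomes $m_i(f^{\kappa_i}+O(1/p))$. It is $p^{a(n-a)}$ times the normalized degree of $\alpha_i$ with respect to $P$. For large $p$ the factor in parentheses is at least $1/2$. Lemma \ref{pos}(2) therefore gives
\begin{equation}\label{neg}
\sum_{m_i<0}|m_i|=O(q/p).
\end{equation}

\emph{Step 3: absence of cancellation.} Put $B=\sum f^\kappa B_\kappa=\int_{\ep'}\lambda'^{d'}$, which is non-negative by Lemma \ref{nef}. The sum just taken, together with \eqref{A} and \eqref{neg}, shows that
\[ B+\frac12\sum_{m_i>0}m_i=O(q). \]
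Hence the error terms in \eqref{dec} add up to $O(q/p)$, and
\begin{equation}\label{last}
B_\kappa+\sum_{m_i>0,\ \kappa_i=\kappa}m_i=q\,\delta_{\kappa,\kappa(\ep')}+O(q/p).
\end{equation}
For $\kappa=\kappa(\ep')$ the sum is empty, so $B_\kappa=q+O(q/p)$. For any other $\kappa$, equation \eqref{last} bounds $B_\kappa$ from above by $O(q/p)$. Finally, we apply Lemma \ref{pos}(1) to $\cE'$ on $X_{\ep'}$, with $H=2\lambda'$. It bounds $B_\kappa$ from below by $-O(B/p)=-O(q/p)$. This completes the induction.
\end{proof}

\section{Mass formula for the degree}\label{s6}
\subsection{Main theorems}
\begin{thm}\label{main}
For each $n$ there is a constant $C_n$ with the following property. Let $r+s=n$, let $p\nmid2N$ be inert in $E$, and let $Z$ be an irreducible component of $\Mss$ of type $\ep$. Then, for every partition $\kappa$ of $d$,
\[ \Big|\,p^{-e(\ep)}\int_ZS_\kappa(\omega)-\delta_{\kappa,\kappa(\ep)}\Big|\le\frac{C_n}p. \]
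In particular, $\int_Zc_1(\omega)^d=f^{\kappa(\ep)}p^{e(\ep)}(1+O(1/p))$.
\end{thm}
\begin{proof}
Combine Propositions \ref{compare} and \ref{local}.
\end{proof}

By Section \ref{dual}, the degree of $\Mss$ divided by $\mathfrak m$ is symmetric in $r$ and $s$. We may therefore assume that $r\le s$.

\begin{thm}\label{total}
Assume that $1\le r\le s$. Let $\tau$ be the partition of $d$ whose parts are
\begin{itemize}
\item the integers from $(s-r+1)/2$ to $(n-1)/2$, if $n$ is odd;
\item the integers from $(s-r)/2$ to $n/2$ other than $\lceil s/2\rceil$, if $n$ is even.
\end{itemize}
Put $c(r,s)=2f^\tau$ if $r=s\ge2$, and $c(r,s)=f^\tau$ otherwise. Put
\[ e(r,s)=\frac{rn^2}4-\begin{cases}
\dfrac{r(4r^2-1)}{12}&\text{if $n$ is odd;}\\[2mm]
\dfrac{r(r+1)(2r+1)}6&\text{if $r$ and $s$ are even;}\\[2mm]
\dfrac{r(r+1)(2r+1)}6-\dfrac n2&\text{if $r$ and $s$ are odd.}
\end{cases} \]
Then, with an implied constant depending only on $n$,
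\[ \int_{\Mss}c_1(\omega)^d=\mathfrak m\cdot c(r,s)\cdot p^{e(r,s)}\big(1+O(1/p)\big). \]
\end{thm}
\begin{proof}
By Theorem \ref{main} and \eqref{count}, we have to find the types for which $e(\ep)$ is largest. Call $a$ a \emph{change} if $\ep_a\ne\ep_{a+1}$. The function $a(n-a)$ is strictly increasing for $0\le a\le n/2$, and each letter $0$ is adjacent to at most two changes.

Let $n$ be odd. Then $e(\ep)$ is the sum of $a(n-a)$ over the changes $a\le\ell$, and there are at most $r$ such changes. The maximum is attained only by
\[ \ep=1^c\,0\,(10)^{r-1}\,1^c,\qquad c=(s-r+1)/2. \]
It equals $\sum_{j=1}^r\big(n^2/4-(j-\frac12)^2\big)=e(r,s)$.

Let $n$ be even, and put $h=\lfloor r/2\rfloor$ and $c=(s-r)/2$. There are at most $2h$ changes $a<\ell$. The maximum is attained by the type with
\[ \ep_1\cdots\ep_\ell=1^c(01)^h. \]
The set of changes $a<\ell$ determines $\ep_1\cdots\ep_\ell$ up to interchanging $0$ and $1$. So there is a second maximizing type exactly when $r=s\ge2$, and it is $\ep^\dagger$. If $r$ is even, the maximum is $\sum_{j=1}^r(n^2/4-j^2)=e(r,s)$. If $r$ is odd, it is this sum minus $\ell=n/2-1$, and \eqref{count} supplies a further factor $p^{n-1}(1+O(1/p))$. The total exponent is again $e(r,s)$.

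In each case, counting the letters $1$ to the left of each letter $0$ gives $\kappa(\ep)^t=\tau$. Since $f^\kappa=f^{\kappa^t}$, the theorem follows.
\end{proof}

\begin{remark}
Suppose that $(\det\omega)^w$ is very ample on $\M$. Then $d$ general automorphic forms of weight $w$ meet $\Mss$ transversally, in $w^d\int_{\Mss}c_1(\omega)^d$ points. So Theorem \ref{total}, like Deuring's formula, is a count of supersingular abelian varieties.
\end{remark}

\subsection{Examples}
\begin{eg}[Fermat hypersurfaces]\label{fermat}
Let $n\ge3$, $s=2$ and $\ep'=(1,0,\dots,0,1)$. This type arises from the constant word $0^n$ with $a=1$. Here $Y$ is a projective space and $Y'$ is the Fermat hypersurface of degree $p+1$, which is irreducible. Propositions \ref{compare} and \ref{corr} give the exact value
\[ \int_ZS_\kappa(\omega)=(p+1)\,S_\kappa(p,-1). \]
For $n=3$ this is the degree $p^2-1$ of a supersingular curve on a Picard modular surface; compare \cite{DG}. For the Fermat surfaces of \cite{HP}, where $n=4$, we get
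\[ \int_ZS_{(2)}(\omega)=p^3+1,\qquad\int_ZS_{(1,1)}(\omega)=-p(p+1). \]
So the class of $Z$ is not a multiple of a Schubert class, and the order of the error term in Theorem \ref{main} is optimal.
\end{eg}

\begin{eg}[Signature $(3,4)$]
There are three types, with $\mathfrak m$ components each.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
\ep&\kappa(\ep)&\text{leading term of }\int_Zc_1(\omega)^6\\ \hline
1100011&(3,3)&5\,p^{10}\\ \hline
0110110&(2,2,1,1)&9\,p^{18}\\ \hline
1010101&(3,2,1)&16\,p^{28}\\ \hline
\end{array}
\]
\end{eg}

\begin{eg}[Total degrees]
The leading term of $\mathfrak m^{-1}\int_{\Mss}c_1(\omega)^d$ in small signatures is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
(1,1)&(1,2)&(1,3)&(2,2)&(2,3)&(3,3)&(3,4)&(4,4)\\ \hline
p&p^2&p^5&2p^3&2p^{10}&6p^{16}&16p^{28}&140p^{34}\\ \hline
\end{array}
\]
In signature $(1,1)$ the exact value is $p-1$, the factor in the Eichler--Deuring formula.
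\end{eg}

\begin{thebibliography}{HZZ}
\bibitem[Al]{Al} T. Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, Algebra Number Theory 19 (2025).
\bibitem[Ba]{Ba} C. M. Barton, \emph{Tensor products of ample vector bundles in characteristic $p$}, Amer. J. Math. 93 (1971).
\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[DG]{DG} E. de Shalit and E. Z. Goren, \emph{Supersingular curves on Picard modular surfaces modulo an inert prime}, arXiv:1607.04170.
\bibitem[FHI]{FHI} M. Fox, B. Howard and N. Imai, \emph{Rapoport--Zink spaces of type $\GU(2,n-2)$}, arXiv:2308.03816.
\bibitem[FI]{FI} M. Fox and N. Imai, \emph{The supersingular locus of the Shimura variety of $\GU(2,n-2)$}, arXiv:2108.03584.
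\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. 118 (1983).
\bibitem[GH]{GH} G. van der Geer and S. Harashita, \emph{The cycle class of the supersingular locus of principally polarized abelian varieties}, arXiv:2307.14393.
\bibitem[Ha]{Ha} P. Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. 164 (2015).
\bibitem[HZZ]{HZZ} X. He, R. Zhou and Y. Zhu, \emph{Stabilizers of irreducible components of affine Deligne--Lusztig varieties}, arXiv:2109.02594.
\bibitem[He]{He} D. Helm, \emph{Towards a Jacquet--Langlands correspondence for unitary Shimura varieties}, arXiv:math/0511146.
\bibitem[HTX]{HTX} D. Helm, Y. Tian and L. Xiao, \emph{On Tate conjecture for the special fibers of some unitary Shimura varieties}, arXiv:1410.2343.
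\bibitem[HP]{HP} B. Howard and G. Pappas, \emph{On the supersingular locus of the $\GU(2,2)$ Shimura variety}, Algebra Number Theory 8 (2014).
\bibitem[Li]{Li} C. Li, \emph{Degrees of unitary Deligne--Lusztig varieties}, arXiv:2301.08886.
\bibitem[LO]{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.
\bibitem[Nie]{Nie} S. Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 10 (2022).
\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton University Press, 1996.
\bibitem[TY]{TY} Y. Terakado and C.-F. Yu, \emph{Mass formulas and the basic locus of unitary Shimura varieties}, arXiv:2210.04054.
\bibitem[VW]{VW} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\GU(1,n-1)$ II}, Invent. Math. 184 (2011).
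\bibitem[WZ]{WZ} T. Wedhorn and P. Ziegler, \emph{Tautological rings of Shimura varieties and cycle classes of Ekedahl--Oort strata}, Algebra Number Theory 17 (2023).
\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.
\bibitem[ZZ]{ZZ} R. Zhou and Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 8 (2020).
\bibitem[Zhu]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\bibitem[Zi]{Zi} Th. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque 278 (2002).
\end{thebibliography}
\end{document}
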